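\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[OT2,T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sS}{\mathscr{S}}
\DeclareMathOperator{\CTP}{CTP}
\DeclareMathOperator{\Sel}{Sel}
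\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rec}{rec}

\begin{document}

\title[Kummer varieties with generic $2$-torsion]{A short proof of Morgan's theorem on Kummer varieties with generic $2$-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming that certain Shafarevich--Tate groups are finite, Morgan proved the Hasse principle for Kummer varieties attached to $2$-coverings of a principally polarised abelian variety with large mod $2$ Galois image and a suitable semistable prime. We give a short proof, which also shows that one of his three hypotheses on the Galois image is unnecessary. The main idea is to twist at a prime whose Frobenius element imitates a generator of inertia at the semistable prime. This enlarges the $2$-Selmer group by an odd number of dimensions and preserves the Cassels--Tate pairing on the old classes. It replaces the analysis of parities of $2^\infty$-Selmer ranks in the original proof.
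\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of \cite{Mor23}. That theorem belongs to a line of work, due to Skorobogatov, Swinnerton-Dyer and Harpaz \cite{SSD05,HS16,Har19}, in which rational points on a Kummer variety are found by controlling the Selmer groups of quadratic twists of an abelian variety. Morgan's contribution was to allow the Cassels--Tate pairing not to be alternating. His theorem therefore covers K3 surfaces attached to $2$-coverings of the Jacobian of $y^2=f(x)$ when $f$ is a sextic with Galois group $S_6$, under a mild condition at one prime.

His method has since been applied to intersections of two quadrics \cite{MSk24} and to zero-cycles on certain surfaces of general type \cite{CSS26}. We know of no other proof of the theorem itself.

\subsection{Statement of the main result}
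Fix a number field $K$ and a principally polarised abelian variety $A/K$ of dimension at least $2$. Put $V=A[2]$, $L=K(V)$ and $G=\Gal(L/K)$. We regard $H^1(G,V)$ as the kernel of restriction from $H^1(K,V)$ to $H^1(L,V)$.

\begin{assumption}\label{ass:G}\leavevmode
\begin{itemize}
\item[(A)] The $G$-module $V$ is simple, with $\End_G(V)=\F$.
\item[(B)] Some element of $G$ has no non-zero fixed vector in $V$.
\end{itemize}
\end{assumption}

A class $\fa\in H^1(K,V)$ defines a $2$-covering $Y$ of $A$, on which $-1$ induces an involution $\iota$. Blowing up the fixed points of $\iota$ and passing to the quotient gives the Kummer variety $X$, with a birational morphism $X\to Y/\iota$.

\begin{assumption}\label{ass:a}
We have $\fa\notin H^1(G,V)$. There is an odd prime $\fp_0$ at which $\fa$ is unramified, $A$ is semistable with odd conductor exponent, and the geometric component group of the N\'eron model of $A$ has odd order.
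\end{assumption}

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{ass:G} and \ref{ass:a} hold, and that $\Sha(A^\chi/K)[2^\infty]$ is finite for each quadratic twist $A^\chi$ of $2^\infty$-Selmer rank $1$. If $X$ has points over every completion of $K$, then $X(K)$ is Zariski dense in $X$. Thus the Hasse principle holds for $X$.
\end{theorem}

\begin{remark}
Theorem 1.9 of \cite{Mor23} is this statement with a further hypothesis (C). It requires the classes in $H^1(G,V)$ that vanish on every cyclic subgroup of $G$ to be multiples of the Poonen--Stoll class $\fc$. We do not need (C). The applications to hyperelliptic Jacobians follow as in \cite[Section 8]{Mor23}.
\end{remark}

\subsection{Outline of the argument}
Like Morgan, we look for a twist whose $2$-Selmer group $S$ contains $\fa$, and whose Cassels--Tate pairing on $S$ has kernel $\langle\fa\rangle$. The construction in \cite{Mor23} has three parts.
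\begin{itemize}
\item[(1)] The $2^\infty$-Selmer rank is made odd. This uses the local formula of \cite[Theorem 10.20]{Mor19}, whose terms involve an extension of the Dickson invariant to the symplectic group. The term at $\fp_0$ has to be computed.
\item[(2)] The group $S_0=S\cap H^1(G,V)$ is cut down to $\langle\fc\rangle$ by auxiliary primes, using (C).
\item[(3)] The pairing is varied with $S$ held fixed. Its variation is computed in the formalism of \cite{MSm21}. The Galois group of the field governing the variation is then identified with a central extension of $V^n\rtimes G$, by proving that certain cup products on that group are independent.
\end{itemize}

We use instead one formula, Proposition \ref{prop:twist}, which comes directly from the definition of the pairing. After arranging that $\fa\in S$, we apply it in two ways.
\begin{itemize}
\item Let $\tau$ generate tame inertia at $\fp_0$. We twist by a character that is inert at $\fp_0$ and ramified at a single prime $\fq$, with Frobenius element $\tau$. The contributions of $\fp_0$ and $\fq$ to the pairing are equal, so they cancel and need not be evaluated. Meanwhile $\dim S$ goes up by an odd number. This makes (1) unnecessary. It also makes (2) unnecessary, since by repeating the step we can make $S$ so large that the pairing on $S_0$ is harmless.
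\item We twist by a character ramified at two primes, with Frobenius elements $\sigma$ and $\rho\sigma$, where $\sigma$ is given by (B). Taking for $\rho$ a product of squares and commutators gives every change of the pairing that we need. No Galois group has to be determined.
\end{itemize}

\subsection{Relation to earlier work}
Second descent was brought into this subject by Harpaz \cite{Har19}. The variation of the pairing under twisting is computed in \cite{Smi16,Har19,Mor19}, and our formula \eqref{eq:diff} is essentially \cite[Lemma 5.8]{Mor19}. From \cite{Mor23} we take the overall goal, the idea of varying the pairing at primes supplied by (B), and the use of unramified cochains at $\fp_0$. Proposition \ref{prop:vary} is a version of \cite[Theorem 5.8]{Mor23} with no condition on $S_0$.

Mazur and Rubin \cite{MR10} used a multiplicative prime to change the parity of the $2$-Selmer rank of an elliptic curve. Kim and Yu \cite[Proposition 3.5]{KY26} enlarge Selmer groups one prime at a time while following the pairing on the old classes, and the formula \eqref{eq:square} for the effect of a square appears in their work. To our knowledge, the new points here are the cancellation between $\fp_0$ and $\fq$, the use of a large Selmer group in place of (C), and the commutator construction in Section \ref{sec:vary}.

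\subsection{Notation and conventions}
We identify $\mu_2$ and $\frac12\Z/\Z$ with $\F$, so quadratic characters are written additively; they may be trivial. The common kernel of the quadratic characters of the absolute Galois group $G_K$ is denoted by $G_K^2$. It contains all squares and commutators. For a place $v$, a choice of embedding $\overline K\hookrightarrow\overline{K_v}$ gives a decomposition group $G_v\subseteq G_K$, with inertia subgroup $I_v$ when $v$ is finite. Dimensions of vector spaces are over $\F$, and $*$ denotes the linear dual.

Cochains are continuous and $\partial$ is the coboundary. Cup products of $V$-valued cochains are formed with the Weil pairing $e\colon V\times V\to\F$. For $1$-cocycles $x$ and $y$, the equation $\partial\gamma=x\cup y$ thus means that
\begin{equation}\label{eq:gamma}
\gamma(gh)=\gamma(g)+\gamma(h)+e\big(x(g),gy(h)\big)\quad\text{for all }g,h.
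\end{equation}
It implies $\gamma(1)=0$. If $v\nmid2\infty$ and $\eta,\eta'$ are quadratic characters of $G_v$ with $\eta$ unramified, the formula for the tame Hilbert symbol gives
\begin{equation}\label{eq:tame}
\inv_v(\eta\cup\eta')=\inv_v(\eta'\cup\eta)=1\iff \eta\neq0\text{ and }\eta'\text{ is ramified}.
\end{equation}

\section{Setup and preliminary results}

Assumptions \ref{ass:G} and \ref{ass:a} are in force from now on. For a quadratic character $\chi$, we view $A^\chi(\overline K)$ as the group $A(\overline K)$ with $g\in G_K$ acting as $(-1)^{\chi(g)}g$. The twist $A^\chi$ is principally polarised, with the same $V$ and $e$. If $\chi$ is unramified at $\fp_0$ then $A^\chi$ again satisfies both assumptions, because N\'eron models commute with unramified base change.

Write $\sS_v(\chi)\subseteq H^1(K_v,V)$ for the Kummer image of $A^\chi(K_v)$. Write $S^\chi\subseteq H^1(K,V)$ for the $2$-Selmer group of $A^\chi$. The Cassels--Tate pairing of $A^\chi$ and its pullbacks to Selmer groups are denoted by $\CTP_\chi$. We omit $\chi$ when it is trivial, and put $S_0=S\cap H^1(G,V)$.

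\subsection{Duality}
Besides class field theory, Chebotarev's theorem and basic properties of N\'eron models, we quote the following three facts.
\begin{itemize}
\item[(F1)] The pairing $\inv_v(x\cup y)$ on $H^1(K_v,V)$ is perfect, and $\sS_v$ is its own annihilator \cite[I.2--I.3]{Mil06}. Given a prime $\fq$, consider the classes in $H^1(K,V)$ that lie in $\sS_v$ for all $v\neq\fq$. By Poitou--Tate duality, their image in $H^1(K_\fq,V)$ is its own annihilator \cite[Theorem 2.3.4]{MR04}.
\item[(F2)] The kernel of $\CTP$ on $\Sha(A/K)$, on either side, is the maximal divisible subgroup \cite[I.6]{Mil06}. Let $\fc\in H^1(G,V)$ be the class of the torsor of quadratic refinements of $e$. Then $\fc\in S_0$, and $\CTP(x,x)=\CTP(x,\fc)$ for every $x\in\Sha(A/K)$; see \cite[Theorem 5]{PS99} and \cite[Remark 3.3]{PR11}. As $\fc$ depends only on $(V,e)$, it is the same for all twists.
\item[(F3)] For $k=K$ and $k=K_v$ there are maps $\theta\colon H^1(k,V)\to\Br(k)$, compatible with restriction, with $\theta(x+y)=\theta(x)+\theta(y)+x\cup y$, and vanishing on $\sS_v(\chi)$ for every $\chi$. Here $\theta$ is the connecting map for the theta group of twice the polarisation. The case $\chi=0$ is in \cite[Section 4]{PR12}. The general case follows because $-1$ acts trivially on this theta group, which is therefore unchanged by twisting \cite[Section 4]{Mor19}.
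\end{itemize}

\begin{defi}
A bilinear form $P$ on an $\F$-vector space containing $\fc$ is \emph{$\fc$-alternating} if $P(x,x)=P(x,\fc)$ for all $x$. Such a form is symmetric.
\end{defi}

\subsection{Local conditions}
Fix $\tau\in I_{\fp_0}$ whose image topologically generates tame inertia. A quadratic character of $G_{\fp_0}$ is ramified exactly when it is non-zero on $\tau$. The next lemma is standard.

\begin{lemma}\label{lem:local}
Let $v\nmid 2\infty$, and let $\chi$ be a quadratic character of $G_v$.
\begin{itemize}
\item[(i)] We have $\dim\sS_v(\chi)=\dim V^{G_v}$.
\item[(ii)] If $\chi$ is unramified and the geometric component group at $v$ has odd order, then $A(K_v^{\mathrm{ur}})$ is $2$-divisible and $\sS_v(\chi)=H^1_{\mathrm{ur}}(K_v,V)$.
\item[(iii)] If $\chi$ is ramified and $A$ has good reduction at $v$, then $H^1(K_v,V)=\sS_v\oplus\sS_v(\chi)$.
\item[(iv)] We have $V^\tau=V^{I_{\fp_0}}$, and this space has odd dimension.
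\end{itemize}
\end{lemma}

\begin{proof}
(i). The group $A^\chi(K_v)$ is the product of a finite $2$-group and a uniquely $2$-divisible group.

(ii). Multiplication by $2$ is \'etale on the N\'eron model and surjective on its geometric special fibre. By Hensel's lemma it is surjective on $A(K_v^{\mathrm{ur}})=A^\chi(K_v^{\mathrm{ur}})$. So $\sS_v(\chi)\subseteq H^1_{\mathrm{ur}}(K_v,V)$, and both spaces have dimension $\dim V^{G_v}$.

(iii). By the proof of (i), each class in $\sS_v(\chi)$ is represented by $g\mapsto(-1)^{\chi(g)}gQ-Q$ for some $Q\in A[2^\infty]$. Since $I_v$ fixes $Q$, this cocycle takes the value $-2Q$ at any $g\in I_v$ with $\chi(g)=1$. If the class is unramified then $2Q=0$, and the class is trivial. Hence $\sS_v\cap\sS_v(\chi)=0$. Now count dimensions using (i) and (F1).

(iv). By semistability, $I_{\fp_0}$ acts on $V$ through a $2$-group. This quotient is tame, hence generated by $\tau$. The space $V^{I_{\fp_0}}$ is the $2$-torsion of the geometric special fibre of the N\'eron model. As the component group has odd order, its dimension is $2\dim A-t$, where $t$ is the toric rank. For semistable reduction $t$ is the conductor exponent, which is odd.
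\end{proof}

\subsection{Quadratic characters}
Let $\chi_v$ be the character of $K_v(\sqrt{t_v})/K_v$. We write $\rec(\chi_v)\in G_K/G_K^2$ for the Artin symbol of $t_v$. Thus $\eta(\rec(\chi_v))=\inv_v(\chi_v\cup\eta)$ for each quadratic character $\eta$ of $G_K$.

\begin{lemma}\label{lem:char}
Let $M/K$ be a finite Galois extension, unramified outside a finite set $\Sigma$ containing the places over $2\infty$. Suppose that local quadratic characters $(\chi_v)_{v\in\Sigma}$ and elements $\sigma_1,\dots,\sigma_r\in G_K$ satisfy
\[\sigma_1\cdots\sigma_r\equiv\prod_{v\in\Sigma}\rec(\chi_v)\pmod{G_K^2}.\]
Then there are distinct primes $\fq_1,\dots,\fq_r\notin\Sigma$ and a quadratic character $\chi$ of $G_K$ with the following properties. For a suitable choice of $G_{\fq_i}$, the Frobenius element at $\fq_i$ in $\Gal(M/K)$ is $\sigma_i|_M$. The character $\chi$ restricts to $\chi_v$ for $v\in\Sigma$, and outside $\Sigma$ it ramifies exactly at the $\fq_i$.
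\end{lemma}

\begin{proof}
Let $E$ be the compositum of the finitely many quadratic extensions of $K$ unramified outside $\Sigma$. By Chebotarev's theorem, choose the $\fq_i$ with Frobenius elements $\sigma_i|_{ME}$. Take the id\`ele with component $t_v$ at $v\in\Sigma$, a uniformiser at each $\fq_i$, and $1$ elsewhere. Its Artin symbol in $\Gal(E/K)$ is trivial, so it lies in $t\cdot\mathbb{A}_K^{\times2}\prod_{v\notin\Sigma}\mathcal{O}_v^\times$ for some $t\in K^\times$. Let $\chi$ be the character of $K(\sqrt t)/K$.
\end{proof}

\subsection{Values of cocycles}
The restriction to $G_L$ of a cocycle $x\colon G_K\to V$ is a homomorphism depending only on the class of $x$. It satisfies $x(ghg^{-1})=gx(h)$ for $g\in G_K$ and $h\in G_L$. The following is a form of \cite[Proposition 3.2]{HS16}.

\begin{lemma}\label{lem:eval}
Every linear map $S/S_0\to V$ has the form $x\mapsto x(h)$ for some $h\in G_L$.
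\end{lemma}

\begin{proof}
The maps of this form make up a $G$-submodule of $\Hom(S/S_0,V)$, which is a sum of copies of the simple module $V$. If the submodule were proper, it would be killed by a non-zero $G$-map to $V$. Since $\End_G(V)=\F$, such a map is evaluation at some $x\in S\setminus S_0$. Then $x$ would vanish on $G_L$, contrary to $x\notin S_0$.
\end{proof}

\section{The effect of a twist on the Cassels--Tate pairing}

Suppose that cocycles $x$ and $y$ represent classes in $S$. The class of $x\cup y$ in $H^2(K,\F)=\Br(K)[2]$ is locally trivial by (F1), and hence trivial. So there is a cochain $\gamma_{x,y}\colon G_K\to\F$ with $\partial\gamma_{x,y}=x\cup y$.

\begin{proposition}\label{prop:twist}
Let $\sigma_0\in\{1,\tau\}$ and $\sigma_1,\dots,\sigma_r\in G_K$ satisfy $\sigma_0\sigma_1\cdots\sigma_r\in G_K^2$. Suppose that each class in $S$ is represented by a cocycle vanishing at $\sigma_0,\dots,\sigma_r$. Fix such representatives, and a cochain $\gamma_{x,y}$ for each pair of them. Then there are a quadratic character $\chi$, unramified at $\fp_0$, and odd primes $\fq_1,\dots,\fq_r$ of good reduction for $A$, such that:
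\begin{itemize}
\item[(i)] at $\fq_i$, the character $\chi$ ramifies, Frobenius acts on $V$ as $\sigma_i$, and $S$ restricts to zero;
\item[(ii)] $\sS_v(\chi)=\sS_v$ at every other place, so that $S\subseteq S^\chi$;
\item[(iii)] for all $x,y\in S$,
\[\CTP_\chi(x,y)=\CTP(x,y)+\sum_{i=0}^r\gamma_{x,y}(\sigma_i).\]
\end{itemize}
\end{proposition}

\begin{proof}
Choose a finite Galois extension $M/K$ containing $L$ such that all the chosen cocycles and cochains factor through $\Gal(M/K)$. Let $\Sigma$ consist of the places over $2\infty$, the primes of bad reduction and the primes ramified in $M$. For $v\in\Sigma$ take $\chi_v=0$, with one exception: if $\sigma_0=\tau$, let $\chi_{\fp_0}$ be the non-trivial unramified character. By \eqref{eq:tame}, $\prod_v\rec(\chi_v)$ is the class of $\sigma_0$. So Lemma \ref{lem:char} provides $\chi$ and the $\fq_i$.

The image of $G_{\fq_i}$ in $\Gal(M/K)$ is generated by $\sigma_i$, so the chosen cocycles vanish identically on $G_{\fq_i}$. This gives (i). Part (ii) follows from Lemma \ref{lem:local}(ii).

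For (iii), fix $x$ and $y$ and write $\gamma=\gamma_{x,y}$. We recall the definition of the pairing from \cite[Section 12.2]{PS99}. Choose a cochain $\tilde x\colon G_K\to A[4]$ with $2\tilde x=x$, and a $\overline K{}^\times$-valued $2$-cochain $\epsilon$ with $\partial\epsilon=\partial\tilde x\cup y$. For each $v$, choose $Q_v\in A(\overline{K_v})$ with $\partial(2Q_v)=x$ on $G_v$. Then
\[\CTP(x,y)=\sum_v\inv_v\big((\tilde x-\partial Q_v)\cup y-\epsilon\big).\]
Let $\partial_\chi$ be the coboundary for the twisted action, so that $\partial_\chi\tilde x=\partial\tilde x+\chi\cup x$. For $A^\chi$ we may therefore use the same $\tilde x$, the cochain $\epsilon+\chi\cup\gamma$, and any points $Q'_v$ with $\partial_\chi(2Q_v')=x$ on $G_v$. Subtracting the two formulae gives
\begin{equation}\label{eq:diff}
\CTP_\chi(x,y)-\CTP(x,y)=\sum_v\inv_v(\omega_v),\qquad
\omega_v=(\partial Q_v-\partial_\chi Q_v')\cup y+\chi\cup\gamma,
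\end{equation}
where each $\omega_v$ is an $\F$-valued $2$-cocycle on $G_v$. There are three kinds of places.

\emph{Places where $\chi$ is trivial.} Taking $Q'_v=Q_v$ gives $\omega_v=0$. If $\sigma_0=1$ this case includes $\fp_0$, whose contribution is thus $0=\gamma(\sigma_0)$.

\emph{The primes $\fq_i$.} Here $x$ vanishes on $G_v$, so we take $Q_v=Q_v'=0$, and $\gamma$ restricts to an unramified character of $G_v$. By \eqref{eq:tame}, $\inv_v(\omega_v)=\gamma(\sigma_i)$.

\emph{The remaining places.} Here $\chi$ is non-trivial and unramified at $v$. Either $v\notin\Sigma$, or $v=\fp_0$ and $\sigma_0=\tau$. In both cases $x$ and $y$ vanish on $I_v$. For $v=\fp_0$ this is because $x=\partial m$ on $I_v$ for some $m\in V$, by Lemma \ref{lem:local}(ii), and $x(\tau)=0$ forces $m\in V^\tau=V^{I_v}$; likewise for $y$. It follows that $2Q_v$ and $2Q_v'$ lie in $A(K_v^{\mathrm{ur}})$. This group is $2$-divisible, so we may take $Q_v$ and $Q'_v$ in it too.

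Call a cochain on $G_v$ unramified if it is inflated from $G_v/I_v\cong\widehat\Z$. Since $H^2(\widehat\Z,\F)=0$, we have $x\cup y=\partial\gamma_0$ on $G_v$ for some unramified $\gamma_0$. Then $\gamma+\gamma_0$ is a character of $G_v$, and $\omega_v+\chi\cup(\gamma+\gamma_0)$ is an unramified $2$-cocycle, hence a coboundary. By \eqref{eq:tame}, $\inv_v(\omega_v)=1$ exactly when $\gamma+\gamma_0$ is ramified. This does not happen for $v\notin\Sigma$. For $v=\fp_0$ we get $\inv_v(\omega_v)=\gamma(\tau)$, as $\gamma_0(\tau)=\gamma_0(1)=0$.

Adding these contributions proves (iii).
\end{proof}

\section{Twisting to enlarge the $2$-Selmer group}

In Proposition \ref{prop:twist}, the inertia element $\sigma_0$ enters in the same way as the Frobenius elements. We now make one cancel the other.

\begin{proposition}\label{prop:grow}
There is a quadratic character $\chi$, unramified at $\fp_0$, such that $S^\chi$ contains $S$ with odd codimension and $\CTP_\chi$ agrees with $\CTP$ on $S$.
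\end{proposition}

\begin{proof}
Every class in $S$ is unramified at $\fp_0$ by Lemma \ref{lem:local}(ii), so has a representative vanishing at $\tau$. Apply Proposition \ref{prop:twist} with $r=1$ and $\sigma_0=\sigma_1=\tau$, and write $\fq=\fq_1$. Then $S\subseteq S^\chi$, and the two pairings differ on $S$ by $\gamma_{x,y}(\tau)+\gamma_{x,y}(\tau)=0$.

It remains to find the parity of the codimension. Put $U=\sS_\fq$ and $U'=\sS_\fq(\chi)$, so that $H^1(K_\fq,V)=U\oplus U'$ by Lemma \ref{lem:local}(iii). Let $R$ be the group of global classes lying in $\sS_v$ for all $v\ne\fq$, and let $W$ be its image in $H^1(K_\fq,V)$. By (F1) we have $W=W^\perp$. Hence $\dim W=\dim U=\dim V^\tau$, which is odd. The groups $S$ and $S^\chi$ are the preimages in $R$ of $U$ and $U'$. Since $S$ restricts to zero at $\fq$,
\[W\cap U=0\qquad\text{and}\qquad S^\chi/S\cong W\cap U'.\]

By (F3), $\theta$ vanishes on $U$ and $U'$. It vanishes on $W$ by reciprocity for $\Br(K)$, since it vanishes on $\sS_v$ for each $v\ne\fq$. Write $w\in W$ as $u+u'$ with $u\in U$ and $u'\in U'$, and define a bilinear form on $W$ by $\beta(w,w_1)=\inv_\fq(u\cup w_1)$. It is alternating, because
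\[u\cup w=u\cup u'=\theta(w)-\theta(u)-\theta(u')=0.\]
The vector $w$ is in the kernel of $\beta$ exactly when $u\in W^\perp\cap U=0$. So the kernel is $W\cap U'$. An alternating form has even rank, and therefore $\dim(W\cap U')$ is odd.
\end{proof}

\begin{remark}
The last two paragraphs follow the method of \cite{KMR13}. They prove a special case of Kramer's congruence for $2$-Selmer ranks \cite{Kra81}, whose extension to principally polarised abelian varieties is \cite[Theorem 10.12]{Mor19}.
\end{remark}

\section{Twisting to prescribe the Cassels--Tate pairing}\label{sec:vary}

\subsection{Squares and commutators}
Our second application of Proposition \ref{prop:twist} fixes the Selmer group and changes the pairing.

\begin{proposition}\label{prop:vary}
Let $B$ be a $\fc$-alternating form on $S$ that vanishes on $S_0\times S_0$. Then there is a quadratic character $\chi$, unramified at $\fp_0$, with $S^\chi=S$ and $\CTP_\chi=\CTP+B$ on $S$.
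\end{proposition}

\begin{proof}
By (B), there is $\sigma\in G_K$ such that $\sigma-1$ is invertible on $V$. Each class in $S$ then has a unique representative vanishing at $\sigma$. We identify $S$ with this vector space of cocycles, and fix the cochains $\gamma_{x,y}$. Define
\[N=\{\rho\in G_L\cap G_K^2 : x(\rho)=0\text{ for all }x\in S\},\qquad B_\rho(x,y)=\gamma_{x,y}(\rho)\quad(\rho\in N).\]
By \eqref{eq:gamma}, we have $\gamma_{x,y}(\rho g)=\gamma_{x,y}(\rho)+\gamma_{x,y}(g)$ for $\rho\in N$ and $g\in G_K$. In particular $\rho\mapsto B_\rho$ is a homomorphism on the group $N$.

For $\rho\in N$, apply Proposition \ref{prop:twist} with $(\sigma_0,\sigma_1,\sigma_2)=(1,\sigma,\rho\sigma)$. By Lemma \ref{lem:local}(i), the local conditions at $\fq_1$ and $\fq_2$ are zero for both $A$ and $A^\chi$. Hence $S^\chi=S$, and $\CTP_\chi=\CTP+B_\rho$. By (F2), this also shows that $B_\rho$ is a $\fc$-alternating bilinear form. It remains to find $\rho$ with $B_\rho=B$. Below, $\ell$ and $\ell'$ denote elements of $(S/S_0)^*$.

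\emph{Squares.} For $h\in G_L$ we have $h^2\in N$, and \eqref{eq:gamma} gives
\begin{equation}\label{eq:square}
B_{h^2}(x,y)=e\big(x(h),y(h)\big).
\end{equation}
Take $u,u'\in V$ with $e(u,u')=1$. By Lemma \ref{lem:eval} we can choose $h$ with $x(h)=\ell(x)u+\ell'(x)u'$ for all $x\in S$. Then $B_{h^2}(x,y)=\ell(x)\ell'(y)+\ell'(x)\ell(y)$. Taking sums, we see that every alternating form on $S/S_0$ is some $B_\rho$.

\emph{Commutators.} Let $\mu\in S_0^*$. We construct $\rho\in N$ with
\begin{equation}\label{eq:comm}
B_\rho(x,z)=\ell(x)\mu(z)\qquad\text{for all }x\in S,\ z\in S_0.
\end{equation}
First, the vectors
\[\big(gu-u,\ z\mapsto e(gu,z(g))\big),\qquad g\in G_K,\ u\in V,\]
span $V\oplus S_0^*$. Indeed, a linear form that kills them is a pair $(w,z)\in V\oplus S_0$ with $e(gu-u,w)=e(gu,z(g))$ for all $g$ and $u$. As $e$ is invariant and perfect, this says that $z(g)=gw-w$ for all $g$. Putting $g=\sigma$ gives $w=0$, and then $z=0$. Consequently there are finitely many $g_i\in G_K$ and $u_i\in V$ with
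\[\sum_i(g_iu_i-u_i)=0,\qquad\sum_ie\big(g_iu_i,z(g_i)\big)=\mu(z)\quad\text{for all }z\in S_0.\]
By Lemma \ref{lem:eval}, choose $h_i\in G_L$ with $x(h_i)=\ell(x)u_i$ for all $x\in S$. Put $\rho=\prod_ig_ih_ig_i^{-1}h_i^{-1}$. The first equation shows that $\rho\in N$.

Now let $x\in S$, $z\in S_0$ and $\gamma=\gamma_{x,z}$. Since $z$ vanishes on $G_L$, the restriction of $\gamma$ to $G_L$ is a homomorphism. For $g\in G_K$ and $h\in G_L$, applying \eqref{eq:gamma} to both sides of $(ghg^{-1})g=gh$ gives
\[\gamma(ghg^{-1}h^{-1})=\gamma(ghg^{-1})+\gamma(h)=e\big(gx(h),z(g)\big).\]
Summing over the pairs $(g_i,h_i)$ yields \eqref{eq:comm}.

\emph{Conclusion.} The restriction of $B$ to $S\times S_0$ factors through $S/S_0\times S_0$, so it is a sum of forms $\ell(x)\mu(z)$. Thus $B+B_\rho$ vanishes on $S\times S_0$ for some $\rho\in N$. This form is $\fc$-alternating and $\fc\in S_0$, so it is an alternating form on $S/S_0$. It therefore equals some $B_{\rho'}$, and $B=B_{\rho\rho'}$.
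\end{proof}

\subsection{Choosing the pairing}
Proposition \ref{prop:vary} does not alter the pairing on $S_0$. The next lemma shows that this does not matter once $\dim S$ is large and of the right parity.

\begin{lemma}\label{lem:linear}
Let $P_0$ be a $\fc$-alternating form on $S_0$, and put $\delta=P_0(\fc,\fc)\in\{0,1\}$. Suppose that
\begin{equation}\label{eq:size}
\fa\in S\setminus S_0,\qquad\dim S>2\dim S_0,\qquad\dim S\equiv1+\delta\pmod 2.
\end{equation}
Then $P_0$ extends to a $\fc$-alternating form on $S$ with kernel $\langle\fa\rangle$.
\end{lemma}

\begin{proof}
On $S_0\oplus S_0^*$, the form
\[\big((z,f),(z',f')\big)\longmapsto P_0(z,z')+f(z')+f'(z)+f(\fc)f'(\fc)\]
extends $P_0$ and is $\fc$-alternating. The vector $(z,f)$ is in its kernel exactly when $z=f(\fc)\fc$ and $f=P_0(z,\cdot)$. So the kernel is zero if $\delta=0$, and is spanned by $(\fc,P_0(\fc,\cdot))\notin S_0$ if $\delta=1$. Dividing by the kernel gives a non-degenerate $\fc$-alternating extension of $P_0$, of dimension $2\dim S_0-\delta$.

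By \eqref{eq:size}, we can take the orthogonal sum with symplectic planes to reach dimension $\dim S-1$. Identify the resulting space with a complement to $\langle\fa\rangle$ in $S$ containing $S_0$, by an isomorphism that is the identity on $S_0$. Finally, declare $\fa$ orthogonal to all of $S$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The twist $Y^\chi$ of $Y$ by $\chi$, formed using $\iota$, is the $2$-covering of $A^\chi$ with class $\fa$, and $Y^\chi/\iota=Y/\iota$; see \cite[Section 6]{HS16}. Replacing $A$ by a twist unramified at $\fp_0$ therefore changes neither $X$ nor the hypotheses. We make such a replacement in each of the first two steps.

\medskip\noindent\textbf{Step 1: we may assume that $\fa\in S$.}
Represent $\fa$ by a cocycle $a$ factoring through $\Gal(M/K)$, for a finite Galois extension $M\supseteq L$. Let $\Sigma$ consist of the places over $2\infty$, the primes of bad reduction and the primes ramified in $M$. For $v\in\Sigma\setminus\{\fp_0\}$, a point of $X(K_v)$ gives a $K_v$-point of $Y/\iota$. Its fibre in $Y$ is an orbit of $\iota$, so it lifts to $Y^{\chi_v}(K_v)$ for some quadratic character $\chi_v$. This means that $\fa$ restricts to an element of $\sS_v(\chi_v)$. Put $\chi_{\fp_0}=0$, and let $\sigma\in G_K$ lift $\prod_{v\in\Sigma}\rec(\chi_v)$.

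The set $a(G_L\cap G_K^2)$ is a $G$-submodule of $V$. It contains $a(ghg^{-1}h^{-1})=(g-1)a(h)$ for all $g\in G_K$ and $h\in G_L$. Since $a(G_L)\neq0$ and $V^G=0$, it is non-zero, and so equals $V$. Choose $h\in G_L\cap G_K^2$ with $a(h)=a(\sigma)$. Then $a(h\sigma)=0$.

Apply Lemma \ref{lem:char} with $r=1$ and $\sigma_1=h\sigma$. The class $\fa$ satisfies the local conditions of the resulting twist on $\Sigma\setminus\{\fp_0\}$ by construction, at $\fq_1$ because it vanishes there, and at all other places by Lemma \ref{lem:local}(ii). So $\fa\in S^\chi$.

\medskip\noindent\textbf{Step 2: we may assume that the kernel of $\CTP$ on $S$ is $\langle\fa\rangle$.}
Each use of Proposition \ref{prop:grow} keeps $\fa$ in $S$, preserves $\CTP(\fc,\fc)$, and increases $\dim S$ by an odd number. After finitely many uses we have
\[\dim S>2\dim H^1(G,V)\qquad\text{and}\qquad\dim S\equiv1+\CTP(\fc,\fc)\pmod2.\]
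Lemma \ref{lem:linear} now gives a $\fc$-alternating form $P$ on $S$ that has kernel $\langle\fa\rangle$ and agrees with $\CTP$ on $S_0$. Apply Proposition \ref{prop:vary} with $B=P-\CTP$.

\medskip\noindent\textbf{Step 3: the $2^\infty$-Selmer rank is $1$.}
Write $\Sel^{2^\infty}(A/K)=D\oplus F$, with $D$ divisible and $F$ finite. Its $2$-torsion subgroup is $S$, because $V^G=0$. By (F2), the $\Q/\Z$-valued pairing $\CTP$ on this group has kernel $D$ and is perfect on $F$. The annihilator of $F[2]$ in $F$ is $2F$, so Step 2 says that
\[\langle\fa\rangle=D[2]\oplus(2F)[2].\]
In particular $2F$ is cyclic. It carries the perfect pairing $(2u,2u')\mapsto\CTP(u,2u')$, which is alternating because $\CTP(u,2u)=2\CTP(u,\fc)=0$. An alternating pairing on a cyclic group is zero, so $2F=0$. Hence $D\cong\Q_2/\Z_2$ and $\fa\in D$.

\medskip\noindent\textbf{Step 4: rational points.}
By Step 3 and the hypothesis of the theorem, $\Sha(A/K)[2^\infty]$ is finite. So $D=A(K)\otimes\Q_2/\Z_2$. It follows that $A(K)$ is infinite and that $\fa$ maps to zero in $H^1(K,A)$, whence $Y\cong A$.

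The identity component of the Zariski closure of $A(K)$ is a non-zero abelian subvariety defined over $K$. Its $2$-torsion is all of $V$ by (A), so it equals $A$. Thus $Y(K)$ is Zariski dense in $Y$. Since the rational map $Y\dashrightarrow X$ is dominant, $X(K)$ is Zariski dense in $X$. \qed

\end{document}
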